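\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bD}{{\mathbb D}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Triply ramified functions\\ on algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\em We prove that every smooth projective curve of genus $g$ over an
algebraically closed field has a separable map to the projective line, of
degree at most $18g+2$, whose ramification indices are all $1$ or $3$.
There is no restriction on the characteristic. In characteristic zero we
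also realize, on every curve, any sufficiently long list of bounded
ramification indices that satisfies the parity condition of the Hurwitz
formula.}
\vskip3mm
\noindent{\scriptsize{\bf Key words:} triple ramification, theta
characteristic, period problem, tame covering.}
\end{abstract}

\subsection*{Introduction}

Let $X$ be a smooth connected projective curve of genus $g$ over an
algebraically closed field $k$ of characteristic $p\geq0$. It is classical
that, for $p\neq2$, a general pencil of large degree gives a map
$X\to\bP^1$ whose ramification points have index $2$. A separable map
$f:X\to\bP^1$ is called {\em triply ramified} if all its ramification
points have index $3$. Such maps cannot be found by general position. If
$p\neq3$ the divisor of $df$ is even, so that
\begin{equation}\label{square}
df=s^2
\end{equation}
for a rational section $s$ of a theta characteristic. Over $\bC$ we
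therefore face a period problem: find $s$ such that $s^2$ has no periods,
the zeros of $s$ are simple, and its poles are at most double.

Fried, Klassen and Kopeliovich \cite{fkk} found triply ramified maps on
the general complex curve of genus one. For the general complex curve of
higher genus they are provided by the work of Magaard and V\"olklein
\cite{mv} and of Artebani and Pirola \cite{ap}. Their least degree is then
$2g+1$, and those of this degree are counted in \cite{fmnp}. For $p\neq3$,
Schr\"oer \cite{schroer} proved that the curves having such a map fill a
subset of dimension at least $\max(2g-3,g)$ of the moduli space. On an
{\em arbitrary} curve one knows maps with odd ramification indices, by
\cite{ap} over $\bC$ and by Sugiyama and Yasuda \cite{sy} for $p=2$.
Whether every curve has a triply ramified map is recorded as an open
problem, in characteristic zero as well, by Kedlaya, Litt and Witaszek
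\cite[Remark 5.5]{klw}. From \ref{main} we obtain the answer.
\bigskip

\noindent{\bf Existence Theorem}\ \
{\em Every smooth connected projective curve of genus $g$ over an
algebraically closed field admits a triply ramified map to $\bP^1$ of
degree at most $18g+2$.}
\bigskip

In characteristic zero we can prescribe much more (see \ref{prescribed}).
Let $e_1,\dots,e_n\geq2$ be integers such that $\sum(e_i-1)$ is even and
$$n\geq 16g+\max e_i .$$
Then every curve of genus $g$ has a map to $\bP^1$ with exactly $n$
ramification points, of indices $e_1,\dots,e_n$, lying in distinct fibers.
For $3$-cycles, the Hurwitz space of degree $d$ maps {\em onto} the moduli
space of curves as soon as $d\geq10g+1$ (see \ref{hurwitz}).
\medskip

Our starting point is the way Pirola \cite[Section 4]{pirola} solves the
period problem for surfaces of mean curvature one in hyperbolic space. He
makes the equations homogeneous, and intersects the Veronese variety of
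squares with a linear space whose codimension is bounded by Riemann-Roch.
Once the solutions at the boundary are under control, existence follows
from a count of dimensions. We use this idea three times: for equation
(\ref{square}), for polynomials in characteristic $p$, and for the
obstruction equations in characteristic two.

As in \cite{pirola}, an intersection argument does not tell how singular
the solution is. We remove the unwanted ramification by a deformation,
which replaces each bad point by a small copy of a triply ramified rational
function. This would change the moduli of $X$. We compensate by inserting,
at general points, small copies of the map $t\mapsto t^3$ whose sizes are
unknowns. The device combines Schiffer variations, formal patching (see
\cite{hs}), and the idea of attaching rational curves to remove
obstructions (see \cite{ghs}). For $p=2$ we deform instead a rank two
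bundle attached to a tame map, and here we rely on the theorem of
\cite{sy}. Our bound has the right order of growth in $g$, but we do not
determine the least degree that works for all curves.
\medskip

Section 1 produces the maps to be deformed, and section 2 the local models.
In section 3 we extend local deformations to the fixed curve $X$. The
Existence Theorem is proved in section 4. Section 5 treats arbitrary
indices in characteristic zero.

\section{Odd coverings}

\subsection{Ramification and differentials}

A {\em covering} is a finite separable morphism $f:X\to\bP^1$, that is, a
rational function with $df\neq0$. We call it {\em normalized} if its poles
are simple. This can always be achieved by an automorphism of $\bP^1$.

Let $e_x$ be the ramification index at $x$. Let $\delta_x$ be the order at
$x$ of $df$, or of $d(1/f)$ if $x$ is a pole. Then $\delta_x\geq e_x-1$,
with equality if and only if $e_x\neq0$ in $k$. In particular, for
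$p\neq2,3$ the conditions $\delta_x=2$ and $e_x=3$ are equivalent. The
Hurwitz formula reads
\begin{equation}\label{rh}
\sum_x\delta_x=2\deg f+2g-2 .
\end{equation}
Thus, for $p\neq3$, a triply ramified covering with $b$ ramification points
has degree $b+1-g$.

\begin{definition}
Let $p\neq2$. A covering is odd if all the $\delta_x$ are even. Wild
ramification is allowed.
\end{definition}

Local parameters will be taken in the completed local rings.

\begin{lemma}\label{normal}
Let $f(x)\neq\infty$ and $N=\delta_x+1$. Then $N\neq0$ in $k$, and in a
suitable local parameter $f=c+t^N$, where $c\in k[[t]]$ and $dc=0$.
\end{lemma}
\begin{proof}
Expand $f$ in any parameter, and collect in $c$ the terms whose exponent is
zero in $k$. Then $f-c$ has order $N$ and $N\neq0$ in $k$. Take for $t$ an
$N$-th root of $f-c$.
\end{proof}

Our coverings will first be constructed over a larger field.

\begin{lemma}\label{special}
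Let $\Omega\supset k$ be algebraically closed and let $F$ be a covering of
$X_\Omega$. Then $X$ has a covering $f$ with the same degree and the same
list of pairs $(e_x,\delta_x)$ at the ramification points. If the
ramification points of $F$ have distinct values, we may require the same
of $f$.
\end{lemma}
\begin{proof}
Let $F$ have degree $d$ and $n$ ramification points. The tuples
$(f,x_1,\dots,x_n)$ with the required properties form a constructible
subset of the $k$-scheme of finite type
$\mathrm{Hom}_d(X,\bP^1)\times X^n$. It has an $\Omega$-point, hence a
$k$-point.
\end{proof}

\subsection{The variety of squares}

We solve (\ref{square}) by the argument of \cite[Section 4.2]{pirola}.
Over $\bC$, compare with \cite{ap}.

\begin{proposition}\label{odd}
Let $g\geq1$ and $p\neq2$. Then $X$ has an odd covering of degree at most
$4g+1$ if $p=0$, at most $8g-1$ if $p\geq5$, and at most $12g-1$ if $p=3$.
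\end{proposition}
\begin{proof}
Fix a point $P$, a line bundle $\theta$ with $\theta^2\simeq\omega_X$, and
an integer $m\geq1$. Put $\ell=\lfloor(2m-1)/p\rfloor$ if $p>0$ and
$\ell=0$ if $p=0$. Consider the linear map
$$d:H^0(X,\cO_X((2m-1)P))\to H^0(X,\omega_X(2mP)).$$
The source has dimension at least $2m-g$, and the target has dimension
$2m+g-1$. The kernel consists of the constants if $p=0$, and of the $p$-th
powers of the elements of $H^0(X,\cO_X(\ell P))$ if $p>0$. Its dimension is
at most $\ell+1$, so the image of $d$ has codimension at most $2g+\ell$.

For $s\in H^0(X,\theta(mP))$, the condition that $s^2$ belong to this image
is therefore a system of at most $2g+\ell$ homogeneous quadratic equations.
There are at least $m$ unknowns, so a solution $s\neq0$ exists when
$m>2g+\ell$. In the three cases of the statement this holds for $m=2g+1$,
$m=4g$ and $m=6g$ respectively. We get $df=s^2\neq0$ with
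$\deg f\leq2m-1$. Since $\delta_x\equiv\ord_x(df)$ modulo $2$ at every
point, $f$ is odd.
\end{proof}

\subsection{A rank two bundle in characteristic two}\label{bundle}

Let $p=2$ and $K=k(X)$. The subfield $K^4$ of fourth powers is the function
field of a curve $Y$ of genus $g$. The morphism $\pi:X\to Y$ has degree $4$
and is bijective, and we identify the points of the two curves. If $t$ is
any local parameter of $X$ at $x$, the completed local ring of $Y$ is
$k[[z]]$, where $z=t^4$. We use the following result.

\begin{theorem}[Sugiyama-Yasuda \cite{sy}]\label{tame}
Every smooth connected projective curve over an algebraically closed field
of characteristic two has a covering whose ramification indices are all
odd.
\end{theorem}

We need a bound for the degree, and in exchange we accept functions that
are tame only up to fourth powers. These are the pseudo-tame functions of
\cite{sy}. For their relation with rank two bundles see also \cite{hoshi}.

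\begin{proposition}\label{pseudo}
Let $g\geq1$ and $p=2$. There is a normalized covering $f$ of degree at
most $6g+2$ that, at each ramification point, has the form
$$f=c+t^N,\qquad c\in k[[t^4]],\quad N\ \text{odd},$$
in a suitable local parameter $t$.
\end{proposition}
\begin{proof}
Take $f_0$ as in \ref{tame} and put $W=K^4+K^4f_0$, a plane over $K^4$. At
a point $x$, the function $f_0-f_0(x)$, or $f_0$ if $x$ is a pole, has odd
order. Multiplying it by an element of $K^4$ we can make the order $\pm1$.
So $W$ has a basis whose orders at $x$ are $a_x$ and $a_x+1$, with
$a_x\in\{0,-1\}$. For almost all $x$ this basis is $1,\,f_0-f_0(x)$. Put
$$E=-\sum_x a_x\,x+4\ell P,$$
where $P$ is a point and the integer $\ell$ is chosen so that
$6g-1\leq\deg E\leq6g+2$.

Let $V\subset\pi_*\cO_X(E)$ be the sheaf of the sections that lie in $W$.
If $E_x$ is the coefficient of $x$ in $E$, then $W$ has a basis $w_0,w_1$
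of orders $-E_x$ and $-E_x+1$ at $x$. These are distinct modulo $4$, hence
\begin{equation}\label{minimum}
\ord_x(b_0w_0+b_1w_1)=\min_i\ord_x(b_iw_i),\qquad b_i\in K^4 .
\end{equation}
It follows that $V$ is a rank two bundle on $Y$ with basis $w_0,w_1$ at
$x$. The Wronskian is alternating and $K^4$-bilinear, and
$w_0\,dw_1-w_1\,dw_0$ has order $-2E_x$. Therefore
$\pi^*\det V\simeq\omega_X(2E)$, and $\deg V=(\deg E+g-1)/2$. By
Riemann-Roch,
$$h^0(V)\geq\frac{\deg E-3g+3}{2}>\frac{\deg E}{4}+1 .$$
For a line subbundle $M\subset V$ the map $\pi^*M\to\cO_X(E)$ is non-zero,
so $4\deg M\leq\deg E$ and $h^0(M)\leq\frac14\deg E+1$. Thus $V$ has two
sections $u,v$ that are independent over $K^4$. Their Wronskian is not
zero, and $f=u/v$ is a covering of degree at most $\deg E$. After a
$k$-linear change of $u,v$ it is normalized.

Let $x$ be a ramification point, so that $\ord_xu\geq\ord_xv$. Write
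$v=\sum b_jw_j$ and $u=\sum b'_jw_j$, and let $i$ attain the minimum in
(\ref{minimum}) for $v$. Then $c=b'_i/b_i\in K^4$ is regular at $x$, and
$u-cv$ is a non-zero $K^4$-multiple of $w_{1-i}$. Hence $f-c$ is regular at
$x$ and has odd order $N$. Take for $t$ an $N$-th root of $f-c$.
\end{proof}

\section{The formal disk: local models}

\subsection{Local deformations}

From now on $R=k[[\varepsilon]]$, and $\Omega$ is an algebraic closure of
$k((\varepsilon))$, with its valuation. Let $\bD\subset\Omega$ be the set
of elements of positive valuation. A series in $R[[t]]$ has a Taylor
expansion in $\Omega[[t-a]]$ at every $a\in\bD$. A quotient of two such
series therefore defines a map $\bD\to\bP^1(\Omega)$, and we can speak of
its invariants $e_a$ and $\delta_a$.

\begin{definition}
A local deformation of $f\in k((t))$ is an element
$\Phi\in k((t))[[\varepsilon]]$ such that $\Phi\equiv f$ modulo
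$\varepsilon$ and
$$\Phi=u/v,\qquad u,v\in R[[t]],\quad v\not\equiv0 \bmod\varepsilon .$$
\end{definition}

If $df\neq0$, the constant deformation $\Phi=f$ is unramified on
$\bD\setminus\{0\}$. A {\em change of parameter} is a series
$\tau\in R[[t]]$ congruent to $t$ modulo $\varepsilon$. Substitution of
$\tau$ for $t$ is an automorphism of $R[[t]]$, of $k((t))[[\varepsilon]]$
and of $\bD$. So $\Phi\circ\tau$ is again a local deformation of $f$. Its
ramification points correspond to those of $\Phi$, with the same invariants
and the same values.

\begin{definition}
A model of order $N\geq1$ is a separable function $\varphi=u/v\in k(t)$,
where $u,v$ are monic polynomials and $\deg u-\deg v=N$. We set
$$\varphi_\lambda(t)=\lambda^N\varphi(t/\lambda)
=\frac{\lambda^{\deg u}\,u(t/\lambda)}{\lambda^{\deg v}\,v(t/\lambda)} .$$
\end{definition}

For $0\neq\lambda\in\varepsilon R$, the function $\varphi_\lambda$ is a
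local deformation of $t^N$, congruent to $t^N$ modulo $\lambda$. Its
ramification points in $\bD$ are the points $\lambda a$, where $a$ runs
over the ramification points of $\varphi$ on the affine line. The
invariants are unchanged, and the values are $\lambda^N\varphi(a)$.

\subsection{Pairs of ramification points}

Assume either that $p=0$ and $e\geq2$, or that $p\geq5$ and $e=3$. Define
\begin{equation}\label{pair}
B_e(t,\mu)=e\,\frac{\sum_j\binom e{2j}\mu^jt^{e-2j}}
{\sum_j\binom e{2j+1}\mu^jt^{e-2j-1}}
=t+\frac{e^2-1}{3}\,\frac{\mu}{t}+O(\mu^2).
\end{equation}
The coefficient $(e^2-1)/3$ is not zero in $k$. For $\mu\in\varepsilon R$
this is a local deformation of $t$. If $\mu=\nu^2\neq0$, with
$\nu\in\bD$, we have
$$\frac{B_e+e\nu}{B_e-e\nu}=\Big(\frac{t+\nu}{t-\nu}\Big)^e .$$
So $B_e$ has exactly two ramification points $\pm\nu$. They have index $e$
and values $\pm e\nu$.

For $p=2$, with $z=t^4$, we use instead
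\begin{equation}\label{pairtwo}
C(t,\lambda)=\frac{(z+\lambda^4)\,t}{\lambda^3t+z}
=\frac{(t+\lambda)^3}{t^2+\lambda t+\lambda^2}
=\lambda+\frac{t^3}{t^2+\lambda t+\lambda^2}.
\end{equation}
We have $C(t,0)=t$. For $\lambda\neq0$ the function has degree $3$ and has
index $3$ at $0$ and at $\lambda$. By (\ref{rh}) it is unramified
elsewhere.

\subsection{Models in characteristic two}

\begin{lemma}\label{modeltwo}
Let $p=2$, $z=t^4$, and let $N\geq3$ be odd. There is a model $\varphi=u/v$
of order $N$, with $u,v\in k[z]+k[z]\,t$, that has at most $\frac34(N-1)$
ramification points on the affine line, all of index $3$.
\end{lemma}
\begin{proof}
Write $N=4j\pm1$ with $j\geq1$, and put
$$\begin{array}{llll}
m=\lceil j/2\rceil,& v=z^m+t,& w=1&\quad\text{if }N=4j+1,\\[1mm]
m=\lfloor j/2\rfloor,& v=z^mt+1,& w=t&\quad\text{if }N=4j-1.
\end{array}$$
In both cases $vw'-v'w=1$. Hence $v$ has simple roots, and $w$ does not
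vanish at them. The number $n=2m+j$ satisfies $n\leq\deg v$ and
$n\leq\frac34(N-1)$. Choose $n$ roots $c_1,\dots,c_n$ of $v$, and write
$$\Delta=\prod_i(t-c_i)^4=z^mq(z)+r(z),\qquad \deg_z r<m .$$
Here $q$ is monic of degree $m+j$ in $z$. The polynomial $u=\Delta w+qv$
equals $qt+r$ in the first case and $q+rt$ in the second. So it is monic,
and $\deg u-\deg v=N$. We have
$$\varphi=\frac uv=\frac{\Delta w}{v}+q,\qquad
d\varphi=\frac{\Delta}{v^2}\,dt .$$
At $c_i$ the function $\Delta w/v$ has a zero of order $3$, while $q$ is
constant modulo $(t-c_i)^4$. So the index is $3$. The remaining roots of
$v$ are simple poles, and $d\varphi$ does not vanish at any other point of
the affine line.
\end{proof}

\section{Deformations on a fixed curve}

\subsection{Algebraization}

Each point of $X(\Omega)$ has a reduction in $X(k)$. A local parameter $t$
at $x$ identifies the set $\bD_x$ of the points that reduce to $x$ with
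$\bD$.

\begin{lemma}\label{algebraic}
Let $f$ be a covering, $\Sigma$ a finite set containing its poles and its
ramification points, and $U=X\setminus\Sigma$. Let
$F\in\cO_X(U)[[\varepsilon]]$ be congruent to $f$ modulo $\varepsilon$.
Assume that its expansion at each $x\in\Sigma$ is a local deformation
$u_x/v_x$. Then $F$ defines a covering of $X_\Omega$. This covering equals
$u_x/v_x$ on $\bD_x$ for $x\in\Sigma$, and it is unramified outside these
disks.
\end{lemma}
\begin{proof}
The completed local ring of $X_R$ at $x$ is $R[[t]]$. By Weierstrass
preparation $R[[t]]/(v_x)$ is finite and free over $R$. It defines a
relative effective Cartier divisor $D_x$ on $X_R$, possibly empty, whose
special fiber is supported at $x$. Let $D=\sum_{x\in\Sigma}D_x$.

Since $v_xF=u_x$, the reductions of $F$ modulo $\varepsilon^n$ form a
compatible system of sections of $\cO(D)$ on the schemes
$X_{R/\varepsilon^n}$. By the theorem on formal functions
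\cite[III.11.1]{hartshorne} they come from a section on $X_R$, which we
still call $F$. The identity $v_xF=u_x$ holds in $R[[t]]$, because it holds
modulo every $\varepsilon^n$. At a point $x\in U$ of the special fiber, $F$
is regular, and $dF$ generates the relative differentials because $df$
does not vanish. So $F$ is separable, and it is unramified on $\bD_x$.
\end{proof}

\subsection{Schiffer variations}

Let $T_X$ be the tangent sheaf. Put $r=0$ if $g=0$, and $r=h^1(T_X)+1$ if
$g\geq1$. In the second case $r\leq3g-1$.

\begin{proposition}\label{deform}
Let $p\neq2,3$. Let $f$ be a covering, and let $\Sigma_0$ be a finite set
containing its poles and its ramification points. For $x\in\Sigma_0$ let
$\Phi_x$ be a local deformation of $f$ at $x$, congruent to $f$ modulo
$\varepsilon^2$. Let $e_1,\dots,e_r\geq2$ be integers, all equal to $3$ if
$p>0$. Then $X_\Omega$ has a covering whose ramification consists exactly
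of:
\begin{enumerate}
\item[a)] one point for each ramification point of each $\Phi_x$ in $\bD$,
with the same invariants and the same value;
\item[b)] two points of index $e_i$ for each $i=1,\dots,r$.
\end{enumerate}
The values at the points in b) differ from each other and from the values
at the points in a).
\end{proposition}
\begin{proof}
Choose general points $y_1,\dots,y_r$ outside $\Sigma_0$. In particular the
$f(y_i)$ are distinct, and they differ from the reductions of the values in
a). At $y_i$ we use the parameter $t=f-f(y_i)$, and we set
$$\Phi_{y_i}=f(y_i)+B_{e_i}(t,\mu_i),$$
with $\mu_i\in\varepsilon R$ to be determined. Let
$\Sigma=\Sigma_0\cup\{y_1,\dots,y_r\}$ and $U=X\setminus\Sigma$. As $U$ is
affine,
\begin{equation}\label{cech}
H^1(X,T_X)=\bigoplus_{x\in\Sigma}k((t))\,\partial_t\Big/
\Big(H^0(U,T_X)+\bigoplus_{x\in\Sigma}k[[t]]\,\partial_t\Big).
\end{equation}
Let $\kappa_i$ be the class of the field
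$\frac13(e_i^2-1)\,t^{-1}\partial_t$ placed at $y_i$. Under Serre duality
it is a non-zero multiple of the evaluation of quadratic differentials at
$y_i$. The points are general, so for $g\geq1$ any $r-1$ of the $\kappa_i$
form a basis. Hence the $\kappa_i$ span $H^1(X,T_X)$, and they satisfy a
linear relation in which no coefficient is zero.

We construct $F\in\cO_X(U)[[\varepsilon]]$, changes of parameter $\tau_x$,
and the $\mu_i$, so that
\begin{equation}\label{match}
F=\Phi_x\circ\tau_x\quad\text{in }k((t))[[\varepsilon]],\qquad x\in\Sigma .
\end{equation}
Modulo $\varepsilon$ take $F=f$, $\tau_x=t$ and $\mu_i=0$. Suppose that,
for some $n\geq1$,
$$\Phi_x\circ\tau_x-F\equiv\varepsilon^nw_x \bmod\varepsilon^{n+1},
\qquad w_x\in k((t)).$$
Add $\varepsilon^n\xi(f)$ to $F$, $\varepsilon^n\eta_x$ to $\tau_x$ and
$\varepsilon^na_i$ to $\mu_i$, where $\xi\in H^0(U,T_X)$,
$\eta_x\in k[[t]]$ and $a_i\in k$. Write $f'=df/dt$. The field
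$(w_x/f')\,\partial_t$ changes by $\eta_x\partial_t-\xi$. At $y_i$, by
(\ref{pair}), there is the additional term
$\frac13a_i(e_i^2-1)\,t^{-1}\partial_t$. By (\ref{cech}), all the $w_x$ can
be cancelled provided that $\sum a_i\kappa_i$ is the opposite of the class
of $((w_x/f')\,\partial_t)_x$. Such $a_i$ exist, and in the limit we obtain
(\ref{match}).

At the step $n=1$ all the $w_x$ are zero by hypothesis. There we take for
the $a_i$ the coefficients of the relation found above. Then $\mu_i\neq0$
for all $i$. The statement now follows from \ref{algebraic} and from the
description of the ramification of $B_e$.
\end{proof}

\subsection{The obstruction equations in characteristic two}

Let $p=2$ and $g\geq1$. We keep the notation of \ref{bundle}, and fix $f$
as in \ref{pseudo}. We shall move $f$ by fractional linear transformations
whose coefficients are functions on $Y$. The action of a matrix $\gamma$ is
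written $\gamma\cdot f$. The next lemma controls the leading terms of the
obstructions.

Let $X^\circ$ be the open set where $f$ is finite and unramified. For
$y\in X^\circ$ the function $z=(f-f(y))^4$ is a local parameter of $Y$. Let
$d_Y$ be the differential on $Y$, and put
$$\cR=\{\omega/d_Y(f^4):\ \omega\in H^0(Y,\omega_Y)\}\subset K^4 .$$
This is a space of dimension $g$ of functions regular on $X^\circ$. Since
$df\neq0$ we have $f^2\notin K^4$, so $\cR+f^2\cR$ has dimension $2g$.

\begin{lemma}\label{cone}
For general points $y_1,\dots,y_{4g}\in X^\circ$, the cone in $k^{4g}$
defined by
\begin{equation}\label{leading}
\sum_i\psi(y_i)\lambda_i^3=0\quad(\psi\in\cR+f^2\cR),\qquad
\sum_i\rho(y_i)\lambda_i^4=0\quad(\rho\in\cR)
\end{equation}
has dimension at most $g$.
\end{lemma}
\begin{proof}
The equations are homogeneous, so the dimension is upper semicontinuous on
$(X^\circ)^{4g}$. It suffices to check one configuration, in which points
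may be repeated. Choose $P_1,\dots,P_{2g}$ imposing independent conditions
on $\cR+f^2\cR$, and such that $P_1,\dots,P_g$ impose independent
conditions on $\cR$. Take each of the first $g$ points three times and each
of the others once.

The cubic equations force the variables at the last $g$ points to vanish.
The system then splits into $g$ copies of
$$\lambda_1^3+\lambda_2^3+\lambda_3^3=0,\qquad
\lambda_1^4+\lambda_2^4+\lambda_3^4=0 .$$
These give $\lambda_3=\lambda_1+\lambda_2$ and
$\lambda_1\lambda_2(\lambda_1+\lambda_2)=0$, a union of three lines.
\end{proof}

\begin{proposition}\label{deformtwo}
The curve $X_\Omega$ has a triply ramified covering with at most
$\frac34\sum_x\delta_x+8g$ ramification points, where the $\delta_x$ are
those of $f$.
\end{proposition}
\begin{proof}
Choose distinct points $y_1,\dots,y_{4g}$ as in \ref{cone}. Let $\Sigma$
consist of these, of the poles of $f$ and of its ramification points, and
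let $U$ be the complement of $\Sigma$. We work first over
$$A=k[[\alpha,\lambda_1,\dots,\lambda_{4g}]].$$

{\em Local matrices.} For each $x\in\Sigma$ we define a series $\Phi_x$ and
a matrix $G_x$ such that $G_x\cdot f=\Phi_x$. The matrix will be a power
series in $\alpha,\lambda$ with coefficients in $M_2(k((z)))$ and constant
term $1$. Let $T_c$ denote the matrix of the translation by $c$.

At a pole take $\Phi_x=f$ and $G_x=1$.

At a ramification point write $f=c+t^N$ as in \ref{pseudo}, take
$\varphi=u/v$ as in \ref{modeltwo}, and put $\Phi_x=c+\varphi_\alpha$. The
numerator and the denominator of $\varphi_\alpha$ are polynomials in
$\alpha$ with coefficients in $k((z))+k((z))\,t$. At $\alpha=0$ they become
$t^{\deg u}$ and $t^{\deg v}$, which form a basis of this plane because $N$
is odd. Hence $\varphi_\alpha=M\cdot t^N$ for a matrix $M$ over
$k((z))[\alpha]$ congruent to $1$ modulo $\alpha$. We take
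$G_x=T_cMT_c^{-1}$.

At $y_i$ let $a_i=f(y_i)$, $t=f-a_i$ and $\Phi_{y_i}=a_i+C(t,\lambda_i)$.
By (\ref{pairtwo}) we can take
\begin{equation}\label{matrix}
\begin{split}
G_{y_i}&=T_{a_i}
\begin{pmatrix}1+\lambda_i^4/z&0\\ \lambda_i^3/z&1\end{pmatrix}
T_{a_i}^{-1}\\
&=1+\frac{\lambda_i^3}{z}\begin{pmatrix}a_i&a_i^2\\1&a_i\end{pmatrix}
+\frac{\lambda_i^4}{z}\begin{pmatrix}1&a_i\\0&0\end{pmatrix}.
\end{split}
\end{equation}

{\em The obstructions.} Let $H$ be the quotient of
$\bigoplus_{x\in\Sigma}M_2(k((z)))$ by the sum of the subspaces
$$M_2(\cO_Y(U)),\qquad \bigoplus_xM_2(k[[z]]),\qquad
\bigoplus_xk((z))\cdot1 .$$
Then $H=H^1(Y,\cO_Y)\otimes(M_2(k)/k\cdot1)$ has dimension $3g$. Choose
elements $Z_j=(Z_{j,x})_x$, $1\leq j\leq3g$, that represent a basis. We
solve the equations
\begin{equation}\label{factor}
\gamma=\sigma_x\,h_x\Big(1+\sum_jo_jZ_{j,x}\Big)G_x,\qquad x\in\Sigma .
\end{equation}
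Here the $o_j$ lie in the maximal ideal of $A$. The other unknowns
$\gamma$, $h_x$, $\sigma_x$ are power series in $\alpha,\lambda$ with
constant term $1$, and with coefficients in $M_2(\cO_Y(U))$, $M_2(k[[z]])$
and $k((z))$ respectively. The linearization of (\ref{factor}) in the
unknowns is surjective, by the choice of the $Z_j$. We fix a linear right
inverse of it, and solve degree by degree, applying this inverse to the
coefficient of each monomial in the error.

Modulo $\alpha$, the series $G_x-1$ have no terms of degree less than $3$.
By construction the same holds for $\gamma-1$, $h_x-1$, $\sigma_x-1$ and
$o_j$. So (\ref{factor}) is linear modulo $\alpha$ and terms of degree at
least $6$. To this order, $\sum_jo_jZ_j$ and $(G_x-1)_x$ have the same
class in $H$.

The two off-diagonal entries and the trace are linear forms on
$M_2(k)/k\cdot1$, since $p=2$. The residue pairing of $\rho\,d_Y(f^4)$ with
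the class of $1/z$ at $y_i$ is $\rho(y_i)$. Let $I=(o_1,\dots,o_{3g})$.
From (\ref{matrix}) we see that, for every $\rho\in\cR$, the image of $I$
in $k[[\lambda]]$ contains series that begin with
$$\sum_i\rho(y_i)\lambda_i^3,\qquad \sum_ia_i^2\rho(y_i)\lambda_i^3,\qquad
\sum_i\rho(y_i)\lambda_i^4 .$$
These are the equations (\ref{leading}). By \ref{cone} the tangent cone of
$A/(I,\alpha)$ has dimension at most $g$, hence so does this ring. On the
other hand
$$\dim A/I\geq 4g+1-3g=g+1 .$$
Therefore $\alpha$ is not nilpotent in $A/I$. Take a prime of $A/I$ that is
maximal among those not containing $\alpha$. The quotient is a complete
local domain of dimension one, and its normalization is isomorphic to $R$.
We obtain a local homomorphism $A\to R$ that sends all the $o_j$ to zero
and $\alpha$ to a non-zero element.

{\em The covering.} Apply this homomorphism to (\ref{factor}), and put
$F=\gamma\cdot f$. Since $\gamma\equiv1$ modulo $\varepsilon$, we have
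$F\in\cO_X(U)[[\varepsilon]]$ and $F\equiv f$. At $x\in\Sigma$,
$$F=h_x\cdot\Phi_x,\qquad h_x\in GL_2(R[[z]]),\quad
h_x\equiv1\bmod\varepsilon .$$
This is a local deformation of $f$. By \ref{algebraic}, $F$ is a covering
of $X_\Omega$, unramified outside the disks $\bD_x$, $x\in\Sigma$.

Let $a\in\bD$. Since $z-a^4=(t-a)^4$, the matrix $h_x$ is congruent modulo
$(t-a)^4$ to a constant invertible matrix. So, up to an automorphism of
$\bP^1$, the maps $F$ and $\Phi_x$ agree modulo $(t-a)^4$. The index of
$\Phi_x$ at $a$ is $1$ or $3$, and thus $F$ has the same index. By
\ref{modeltwo}, a ramification point $x$ of $f$ contributes at most
$\frac34\delta_x$ ramification points of $F$. Each $y_i$ contributes at
most two, and the poles of $f$ contribute none.
\end{proof}

\section{Existence results}

\subsection{Triply ramified polynomials}

We still need models for $p\neq2,3$. In characteristic $p$ the square of a
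polynomial need not have a primitive, so a period problem appears already
on the affine line.

\begin{lemma}\label{polynomial}
Let $p\neq2,3$ and $m\geq1$, and assume that $N=2m+1$ is not zero in $k$.
There is a monic polynomial of degree $N$ whose derivative has $m$ distinct
double roots.
\end{lemma}
\begin{proof}
If $p=0$, integrate the square of a polynomial with $m$ distinct roots. For
$p\geq5$ we use induction on $m$. If $m=1$ take $t^3$. For $m\geq2$
consider
$$s=t^m+a_1t^{m-1}+\dots+a_{m-1}t .$$
The polynomial $s^2$ has a primitive if and only if its coefficients of
$t^{ip-1}$ vanish for $1\leq i\leq\lfloor N/p\rfloor$. Give $a_j$ weight
$j$. These coefficients are weighted homogeneous, and their degrees are
positive because $p$ does not divide $N$. There are fewer than $m-1$ of
them. Indeed, for $m=2$ we have $p\geq7$ and there are none, while for
$m\geq3$ we have $(2m+1)/5<m-1$. So there is a solution $s\neq t^m$. It has
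the root $0$ and at least one other root.

Let $f$ be a primitive of $s^2$ of degree $N$. At a root $x$ of $s$, of
multiplicity $m_x<m$, write $f=c+t^{2m_x+1}$ as in \ref{normal}, where $t$
now denotes a local parameter at $x$. Since $2m_x+1\neq0$ in $k$, induction
gives a polynomial $\varphi$ of this degree as in the statement. Put
$\Phi_x=c+\varphi_{\varepsilon^2}$. As $dc=0$, it has exactly $m_x$
ramification points in $\bD$, each with $\delta=2$. At $\infty$ take the
constant deformation.

By \ref{deform} with $g=0$, and by \ref{special}, there is a covering
$\bP^1\to\bP^1$ over $k$ ramified at one point of index $N$ and at $m$
further points with $\delta=2$. By (\ref{rh}) its degree is $N$. In
suitable coordinates it is the required polynomial.
\end{proof}

\subsection{Triply ramified coverings}

\begin{theorem}\label{main}
Let $X$ have genus $g\geq1$. Then $X$ has a triply ramified covering of
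degree at most
$$10g-1\ \text{ if }p=0,\qquad 14g-3\ \text{ if }p\geq5,\qquad
18g+2\ \text{ if }p=2,3 .$$
\end{theorem}
\begin{proof}
{\em The case $p\neq2,3$.} Let $f$ be a normalized odd covering as in
\ref{odd}. At each ramification point write $f=c+t^N$ as in \ref{normal}.
The number $N$ is odd and not zero in $k$. Take $\varphi$ of degree $N$ as
in \ref{polynomial}, and put $\Phi_x=c+\varphi_{\varepsilon^2}$. This has
$\delta_x/2$ ramification points in $\bD$. Each has $\delta=2$, hence index
$3$. At the poles take the constant deformations.

By \ref{deform}, with all $e_i=3$, and by \ref{special}, the curve $X$ has
a triply ramified covering with $\frac12\sum\delta_x+2r$ ramification
points. By (\ref{rh}) its degree is $\deg f+2r\leq\deg f+6g-2$. This gives
the first two bounds.

{\em The case $p=2$.} The covering of \ref{pseudo} has
$\sum\delta_x\leq14g+2$. By \ref{deformtwo} and \ref{special}, $X$ has a
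triply ramified covering of degree at most
$$\tfrac34(14g+2)+8g+1-g=\tfrac12(35g+5)\leq18g+2 .$$

{\em The case $p=3$.} Here index $3$ is wild, and no deformation is needed.
Let $u$ be a normalized odd covering of degree at most $12g-1$. At a
ramification point $x$ we have $\delta_x\geq2$, so
$$u=u(x)+a_xt^3+O(t^4),$$
where $a_x$ may be zero. Embed $X$ by a line bundle of degree $2g+1$. A
general projection gives a covering $h$ of degree $2g+1$ that is unramified
at the ramification points of $u$. After an automorphism of $\bP^1$, the
poles of $h$ are simple and are neither poles nor ramification points of
$u$. Choose $c\in k^*$ such that $a_x+c\,h'(x)^3\neq0$ at every
ramification point $x$ of $u$, and put
$$f=u+c\,h^3 .$$
Then $df=du$. The index of $f$ is $3$ at the ramification points of $u$ and
at the poles of $h$, and it is $1$ at all other points. Finally
$\deg f\leq12g-1+3(2g+1)=18g+2$.
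\end{proof}

\noindent{\em Proof of the Existence Theorem.} For $g=0$ take an
isomorphism with $\bP^1$. For $g\geq1$ all the bounds in \ref{main} are at
most $18g+2$. \qed

\section{Prescribed ramification in characteristic zero}

In this section $p=0$. A covering has {\em type} $(m_1,\dots,m_n)$ if it
has exactly $n$ ramification points, of indices $m_1+1,\dots,m_n+1$, and
takes distinct values at them.

\subsection{Rational models}

A list of positive integers is {\em admissible} if its sum is even and no
entry exceeds the sum of the others. The next lemma is known (compare
\cite{lo}); we include a short proof.

\begin{lemma}\label{rational}
Every admissible list $(m_1,\dots,m_n)$, $n\geq2$, is the type of a
covering $\bP^1\to\bP^1$.
\end{lemma}
\begin{proof}
For $n=2$ we have $m_1=m_2$, and we take $t^{m_1+1}$.

For $n=3$ put $e_i=m_i+1$ and $d=1+\frac12\sum m_i$, so that $e_i\leq d$.
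The cycles $(1,2,\dots,e_1)$ and $(d,d-1,\dots,d-e_2+1)$ have
$d+1-e_3\geq1$ letters in common. They generate a transitive group, and
their product is a cycle of length $e_3$. Riemann's existence theorem gives
the covering over $\bC$. By \ref{special} it exists over $\overline{\bQ}$,
hence over $k$.

For $n\geq4$ put $m=\min(m_1+\dots+m_{n-2},\ m_{n-1}+m_n)$. The lists
$(m_1,\dots,m_{n-2},m)$ and $(m,m_{n-1},m_n)$ are admissible. By induction
they are the types of coverings $f$ and $\varphi$. We normalize $f$. We
send the first ramification point of $\varphi$ and its value to infinity,
and rescale, so that $\varphi$ is a model of order $m+1$. At the last
ramification point $x$ of $f$ write $f=f(x)+t^{m+1}$, and put
$\Phi_x=f(x)+\varphi_{\varepsilon^2}$. At the other ramification points and
at the poles take the constant deformations. Now apply \ref{deform} and
\ref{special}.
\end{proof}

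In the same way, if $N\geq2$ and $(N-1,m_1,\dots,m_n)$ is admissible, we
get a model of order $N$ whose ramification points on the affine line have
indices $m_i+1$ and distinct finite values. We call it a model {\em for}
$(m_1,\dots,m_n)$. If $(m_1,\dots,m_n)$ is itself admissible, there is a
model of order $1$ for it: send a general point and its value to infinity.

\subsection{Curves of any genus}

\begin{theorem}\label{prescribed}
Let $e_1,\dots,e_n\geq2$ be integers such that $\sum(e_i-1)$ is even and
$n\geq16g+\max e_i$. Then every curve $X$ of genus $g$ has a covering of
type $(e_1-1,\dots,e_n-1)$.
\end{theorem}
\begin{proof}
Put $m_i=e_i-1$ and $e=\max e_i$. A sublist with at least $e$ entries
contains two equal entries, and it is admissible if its sum is even. In
particular the case $g=0$ follows from \ref{rational}.

Let $g\geq1$, and let $f$ be a normalized odd covering of degree at most
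$4g+1$. Write $\delta_x=2a_x$. By (\ref{rh}) we have $\sum a_x\leq5g$.
Remove from the list, one after the other, $\sum a_x+r\leq8g-1$ pairs of
equal entries. At least $e$ entries are left at every stage, so this is
possible, and the remaining list $L$ is admissible.

To each ramification point $x$ assign $a_x$ of the pairs. Together with
$2a_x$ they form an admissible list, so there is a model $\varphi^x$ of
order $N_x=2a_x+1$ for these $2a_x$ entries. Choose also a point $x_0$
where $f$ is finite and unramified, and a model $\varphi^{x_0}$ of order
$N_{x_0}=1$ for $L$. At each of these points write $f=f(x)+t^{N_x}$, and
put
$$\Phi_x=f(x)+(\varphi^x)_{\varepsilon^2}.$$
The values of $\Phi_x$ at its ramification points are
$f(x)+\varepsilon^{2N_x}w$, where $w$ runs over the finite critical values
of $\varphi^x$. After adding a general constant to each model, all these
values are distinct. At the poles take the constant deformations. Apply
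\ref{deform}, with the $r$ unassigned pairs giving the points in b), and
then \ref{special}.
\end{proof}

For triple points the count can be improved.

\begin{corollary}\label{hurwitz}
Let $g\geq1$ and $d\geq10g+1$. Every curve of genus $g$ has a covering of
degree $d$ whose local monodromy at each branch point is a $3$-cycle. Its
monodromy group is the alternating group $A_d$.
\end{corollary}
\begin{proof}
We need the type $(2,\dots,2)$ with $n=d+g-1\geq11g$ entries. Repeat the
last proof, assigning to $x$ only $a_x$ entries. This is allowed, since
$(2a_x,2,\dots,2)$ is then admissible. After $r$ pairs are set aside, the
list $L$ has at least $n-5g-2(3g-1)\geq2$ entries, so it is admissible. The
degree is $d$ by (\ref{rh}). A transitive group generated by $3$-cycles is
the alternating group.
\end{proof}

\end{document}
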